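\documentclass[a4paper,oneside,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\ls}{\lesssim}

\title{A Short Proof of the Uniform Density Bound and Exponential Decay
for the 2D Compressible Navier-Stokes System with Large Data and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Fan, Li and Wang on the planar
barotropic Navier-Stokes system with bulk viscosity $\rho^\beta$, Navier-slip
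boundary conditions and a large potential force. For large data with vacuum, the
strong solution is global, its density is bounded uniformly in time, and it
converges exponentially to the steady state. The argument covers all $\beta>1$
and $\gamma>1$. An elementary potential estimate, combined with Hoff's two energy
estimates, bounds the density directly from the basic energy. No higher moments
of the density and no commutator estimates are used. The decay then follows from
a time-independent coercivity inequality for the hydrostatic equation.
\end{abstract}

\section{Introduction and main results}\label{S1}

Let $\Om\subset\mathbb R^2$ be a bounded simply connected domain of class
$C^{2,1}$. The density $\rho\ge0$ and the velocity $u=(u_1,u_2)$ of a viscous
barotropic gas in $\Om$, driven by a potential $f=f(x)$, obey
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-\nabla\big((\mu+\lambda)\dv u\big)
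+\nabla P=\rho\nabla f .
\end{cases}
\end{equation}
In the Vaigant-Kazhikhov model, the pressure and the viscosities are
\begin{equation}\label{laws}
P=\rho^\gamma,\qquad \lambda=\rho^\beta,\qquad \mu=\text{constant}>0 .
\end{equation}
We prescribe the initial values
\begin{equation}\label{IC}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0,
\end{equation}
and the Navier-slip conditions
\begin{equation}\label{BC}
u\cdot n=0,\qquad \rot u=-Ku\cdot n^\bot\qquad\text{on }\pO .
\end{equation}
Here $n$ is the outer unit normal, $v^\bot=(v_2,-v_1)$,
$\rot u=\partial_2u_1-\partial_1u_2$, and $K\ge0$ is Lipschitz. We fix extensions
$n\in C^{1,1}(\overline\Om)$ and $K\in C^{0,1}(\overline\Om)$.

The large data theory of this model begins with Vaigant-Kazhikhov \cite{VK}, who
constructed global strong solutions for $\beta>3$. Perepelitsa \cite{Pe} obtained
time-independent bounds in the periodic case, Jiu-Wang-Xin \cite{JWX} allowed
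vacuum, and Huang-Li \cite{HL} lowered the threshold to $\beta>4/3$. Fan-Li-Li
\cite{FLL} reached the same range under \eqref{BC}. Building on that existence
result, Fan-Li-Wang \cite[Theorem 1.1]{FLW} proved a uniform density bound and
exponential convergence in the presence of a large force. Multiply connected
domains were considered by Fan-Jiang-Li \cite{FJL}.

The closest work to ours is that of Fan-Jiang-Li-L\"u \cite{FJLL1,FJLL2}. For
$f=0$ they treated a class of bulk viscosities containing $\rho^\beta$ for every
$\beta>1$, by estimating the supremum of the effective viscous flux in terms of
the acceleration. Wang-Zhang \cite{WZ} carried this method over to the
Navier-Stokes-Poisson system, whose steady state is not constant. The endpoint
$\beta=1$ has been studied without boundary by Fan-Huang-Lei \cite{FHL} and
Li-Liang-Ye \cite{LLY}.

The proofs in \cite{FLW,FJLL1,WZ} all start by bounding high moments of the
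density through an equation for a potential of the momentum. For a nonconstant
steady state \cite{FLW,WZ}, the moments are made uniform in time, a compactness
argument brings the solution near equilibrium, and the deviation of the pressure
is shown to be integrable in time. Only then is the density bounded, by a
point-wise commutator estimate in \cite{FLW}, and in \cite{FJLL1,WZ} by elliptic
and interpolation inequalities whose constants are tracked as the exponents tend
to infinity. The purpose of this paper is to show that, for the power law
\eqref{laws}, all of these steps can be omitted.

We first fix the notation. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$,
$\int$ for the integral over $\Om$, and
\[
\nabla^\bot=(\partial_2,-\partial_1),\qquad \dot g=g_t+u\cdot\nabla g,\qquad
V=\{v\in H^1(\Om)^2:\ v\cdot n=0\text{ on }\pO\}.
\]
The steady density solves $\nabla\rho_s^\gamma=\rho_s\nabla f$ and
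$\int\rho_s=\int\rho_0$. If $f\in H^2$ and
\begin{equation}\label{mass}
\int\rho_0>\int\Big(\frac{\gamma-1}{\gamma}\big(f-\inf_\Om f\big)\Big)^{\frac1{\gamma-1}},
\end{equation}
then it is continuous and positive on $\overline\Om$, and is given by
\begin{equation}\label{steady}
\frac{\gamma}{\gamma-1}\rho_s^{\gamma-1}=f+\text{constant}.
\end{equation}
As in \cite{FLW}, a global strong solution satisfies \eqref{NS}--\eqref{BC}
almost everywhere and, for each $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
0\le\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\quad
\rho u\in C([0,T];L^2),\\
u\in L^\infty(0,T;H^1)\cap L^{1+1/q}(0,T;W^{2,q}),\quad
\sqrt\rho\,u_t\in L^2(0,T;L^2),\\
\sqrt t\,u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\quad
\sqrt t\,u_t\in L^2(0,T;H^1).
\end{cases}
\end{equation}

\begin{theorem}\label{T}
Let $\beta>1$, $\gamma>1$, $2<q<\infty$, and
\[
f\in H^2,\qquad 0\le\rho_0\in W^{1,q},\qquad u_0\in V .
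\]
Then \eqref{NS}--\eqref{BC} has exactly one global strong solution $(\rho,u)$,
and the following assertions hold.

1) There is a constant $C$, depending only on $\Om,K,\mu,\beta,\gamma,f$ and on
upper bounds for $\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$, such that
\begin{equation}\label{bound}
\sup_{t\ge0}\|\rho(t)\|_\infty\le C .
\end{equation}

2) If \eqref{mass} holds and $1\le p<\infty$, there are $C,\xi>0$, depending in
addition on $p$ and $\int\rho_0$, such that
\begin{equation}\label{decay}
\|\rho(t)-\rho_s\|_p+\|\nabla u(t)\|_p\le Ce^{-\xi t}\qquad(t\ge1).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{T} contains \cite[Theorem 1.1]{FLW}, where $\beta>4/3$. For $f=0$
in smooth domains, the range $\beta>1$ is due to \cite{FJLL1}. We do not treat
the more general viscosities, the domains with holes, or the periodic problem
found in the papers above.
\end{remark}

\begin{remark}
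No result about \eqref{NS} is assumed. In particular, global existence is proved
here rather than quoted from \cite{FLL}. The only external ingredients are
classical facts about linear equations, Sobolev spaces and the Riemann map, and
Schauder's fixed point theorem.
\end{remark}

Let us describe the argument and the origin of its parts. With the effective
viscous flux $F=(2\mu+\lambda)\dv u-P$ and the function
$\theta(\rho)=2\mu\log\rho+\rho^\beta/\beta$ of \cite{VK}, the continuity
equation reads
\begin{equation}\label{theta}
(\partial_t+u\cdot\nabla)\theta(\rho)+\rho^\gamma=-F .
\end{equation}
By Zlotnik's argument \cite{Z}, the density is bounded once we know that
$\rho\le R$ implies
\begin{equation}\label{goal}
\int_s^t\|F\|_\infty\le o(R^\beta)+o(R^\gamma)(t-s)\qquad(R\to\infty).
\end{equation}
For this we use Hoff's two estimates \cite{H} in logarithmic form. For the first
estimate, that form goes back to \cite{D,Pe,HL}. The observation that the second
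may lose any power of $R$, at the price of a logarithm in the flux bound, belongs
to \cite{FJLL1,FJLL2}. The boundary identities come from Cai-Li \cite{CL}, and
the tangent correction of $\dot u$ is the one used in \cite{FJLL1}. The
simplification comes from three further points.

1. Lemma \ref{key} bounds $\|F\|_\infty$ by splitting the potential of
$\rho\dot u$ over a disc and an annulus. Its proof needs the Cauchy-Schwarz and
Poincar\'e inequalities and one derivative of the pulled back Green function of
\cite{FLL}. The same supremum then controls the nonlinear terms in both of Hoff's
estimates by H\"older's inequality.

2. We add the constant $L=1+R^{\gamma-\beta}$ to the first Hoff functional before
taking its logarithm. This absorbs the pressure using only
$\int\rho^\gamma\le C$, and costs $LR\log R=o(R^\gamma)$ per unit time, which
\eqref{goal} permits. Hence neither higher moments nor any information on the
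large time behavior is needed to bound the density. (A related device on finite
time intervals is to carry $\int P^2/(2\mu+\lambda)$ in the functional, as in
\cite{FHL}.)

3. Lemma \ref{static} shows that
$\|\rho-\rho_s\|_2\le C\|\nabla P-\rho\nabla f\|_{H^{-1}}$ for every bounded
density of the right mass, however far it is from $\rho_s$. This replaces the
compactness argument for the evolution and the Bogovskii functional used in
\cite{FLW,SX}.

Section \ref{S2} contains the time-independent inequalities and the basic energy
estimate. Section \ref{S3} derives three inequalities for solutions with
$\rho\le R$, and Section \ref{S4} deduces Theorem \ref{T} from them. The
classical local existence lemma is proved in the Appendix.

\section{Preliminary}\label{S2}

We write $X\ls X'$ for $X\le CX'$. Unless otherwise stated, the positive
constants $C$ and $c$ depend only on the quantities listed in Theorem
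\ref{T}, 1) and on the Lebesgue exponents involved. We often use
$H^1\subset L^p$ for $p<\infty$, the trace theorem, and Green's formula
\begin{equation}\label{green}
\int\nabla^\bot s\cdot\phi=-\int s\rot\phi+\int_\pO s\,n^\bot\cdot\phi .
\end{equation}

\subsection{Elliptic and potential estimates}

The first lemma is standard. Estimate \eqref{divcurl} is the $W^{k+2,p}$ theory
of the Neumann and Dirichlet problems \cite{G}, applied to the two potentials in
$v=\nabla\psi_1+\nabla^\bot\psi_2$. Estimate \eqref{BKM} is the inequality of
Beale-Kato-Majda \cite{BKM} for tangent fields, see \cite{CL,FLL}. We need it
only to propagate the regularity of $\rho$ in Subsection \ref{S43}.

\begin{lemma}
For $v\in V$, $2\le p<\infty$ and $k=0,1$, whenever the right sides are finite,
\begin{align}
\|v\|_{W^{k+1,p}}&\ls\|\dv v\|_{W^{k,p}}+\|\rot v\|_{W^{k,p}},\label{divcurl}\\
\|\nabla v\|_\infty&\ls\big(1+\|\dv v\|_\infty+\|\rot v\|_\infty\big)
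\log\big(e+\|v\|_{W^{2,q}}\big).\label{BKM}
\end{align}
\end{lemma}

Next we consider the Cauchy-Riemann system
\begin{equation}\label{CR}
\nabla F+\nabla^\bot\zeta=h\ \text{ in }\Om,\qquad \zeta=0\ \text{ on }\pO .
\end{equation}
For $F,\zeta\in L^2$ it is understood as
$\int(F\dv\phi+\zeta\rot\phi)=-\int h\cdot\phi$ for all $\phi\in V$.

\begin{lemma}\label{LCR}
Let \eqref{CR} hold with $h\in L^p$, $2\le p<\infty$. Then $F\in W^{1,p}$,
$\zeta\in W^{1,p}_0$, and $\|\nabla F\|_p+\|\nabla\zeta\|_p\ls\|h\|_p$. If $p>2$,
then for all $x\in\Om$ and $r>0$,
\begin{equation}\label{point}
|F(x)|+|\zeta(x)|\ls\int_{\Om\cap\{|x-y|<r\}}\frac{|h(y)|}{|x-y|}\,dy
+\frac{\|F\|_2+\|\zeta\|_2}{r}+\|F\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Solve $\Delta\zeta'=\rot h$ in $W^{1,p}_0$, so that
$\|\nabla\zeta'\|_p\ls\|h\|_p$ (see \cite{S}). The field $h-\nabla^\bot\zeta'$ is
irrotational, hence equal to some $\nabla F'$. As $\phi$ runs through $V$, the
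pair $(\dv\phi,\rot\phi)$ runs through all pairs in $L^2\times L^2$ whose first
entry has mean zero. Thus $\zeta=\zeta'$ and $F-F'$ is constant.

A Riemann map $\varphi$ from $\Om$ onto the unit disc is $C^1$ and bi-Lipschitz
up to the boundary \cite[Chapter 3]{Po}. Put
\[
\Gamma_\pm(x,y)=-\frac1{2\pi}\Big(\log|\varphi(x)-\varphi(y)|
\pm\log\big|1-\overline{\varphi(x)}\varphi(y)\big|\Big).
\]
Since $|1-\bar z_1z_2|\ge|z_1-z_2|$ in the disc,
$|\nabla_y\Gamma_\pm|\ls|x-y|^{-1}$. For $y\in\pO$ we have $\Gamma_-=0$ and
$\partial_n\Gamma_+=-|\varphi'(y)|/2\pi$. Integration by parts therefore gives
\[
\zeta(x)=\int\nabla_y^\bot\Gamma_-\cdot h,\qquad
F(x)=c_F+\int\nabla_y\Gamma_+\cdot h,
\]
with $c_F$ independent of $x$. Averaging in $x$ shows that
$|c_F|\ls\|F\|_1+\|h\|_1$. As $\Om$ is bounded, it follows that
\[
|F(x)|+|\zeta(x)|\ls\int\frac{|h(y)|}{|x-y|}\,dy+\|F\|_1 .
\]
Apply this to $(\chi F,\chi\zeta)$, where the cut-off $\chi$ equals $1$ for
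$|x-y|\le r/2$, vanishes for $|x-y|\ge r$, and satisfies $|\nabla\chi|\ls1/r$.
Then $h$ is replaced by $\chi h+F\nabla\chi+\zeta\nabla^\bot\chi$, and
\eqref{point} follows.
\end{proof}

The next lemma is the main tool. It requires no lower bound on $\rho$.

\begin{lemma}\label{key}
Let \eqref{CR} hold with $h=\rho v+g$, where $0\le\rho\le R$, $v\in H^1$ and
$g\in L^4$. Then for every $\Lambda\ge2$, with a constant depending only on $\Om$,
\[
\|F\|_\infty+\|\zeta\|_\infty\ls(R\log\Lambda)^{\frac12}\|\sqrt\rho\,v\|_2
+\Big(\frac R\Lambda\|v\|_{H^1}\big(\|F\|_2+\|\zeta\|_2\big)\Big)^{\frac12}
+\|g\|_4+\|F\|_1 .
\]
\end{lemma}

\begin{proof}
Extend $\rho$ by zero and $v$ boundedly to $H^1(\mathbb R^2)$. We use
\eqref{point} with $r=\Lambda\delta$, where $\delta>0$. The contribution of $g$
is at most $C\|g\|_4$. On the annulus, the Cauchy-Schwarz inequality gives
\[
\int_{\delta<|x-y|<\Lambda\delta}\frac{\rho|v|}{|x-y|}\,dy
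\le(2\pi R\log\Lambda)^{\frac12}\|\sqrt\rho\,v\|_2 .
\]
On the disc $\mathbb D=\{|x-y|<\delta\}$, let $v_\delta$ be the mean of $v$ and
let $m=\int_{\mathbb D}\rho$. By the Poincar\'e-Sobolev inequality,
$\|v-v_\delta\|_{L^4(\mathbb D)}\ls\delta^{1/2}\|v\|_{H^1}$. Hence
\[
\int_{\mathbb D}\frac{\rho|v-v_\delta|}{|x-y|}\,dy\ls R\delta\|v\|_{H^1},\qquad
m^{\frac12}|v_\delta|\ls\|\sqrt\rho\,v\|_2+R^{\frac12}\delta\|v\|_{H^1}.
\]
Moreover,
\[
\int_{\mathbb D}\frac{\rho}{|x-y|}\,dy\le\inf_{s>0}\Big(2\pi Rs+\frac ms\Big)
\ls(Rm)^{\frac12}.
\]
The mass $m$ drops out when these three bounds are combined:
\[
\int_{\mathbb D}\frac{\rho|v|}{|x-y|}\,dy
\ls R^{\frac12}\|\sqrt\rho\,v\|_2+R\delta\|v\|_{H^1}.
\]
It remains to take the infimum of
$R\delta\|v\|_{H^1}+(\Lambda\delta)^{-1}(\|F\|_2+\|\zeta\|_2)$ over $\delta>0$.
\end{proof}

From now on, given $\rho$ and $u$, we set
\[
\nu=2\mu+\lambda,\quad d=\dv u,\quad\omega=\rot u,\quad F=\nu d-P,\quad
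z=Ku\cdot n^\bot,\quad\zeta=\mu(\omega+z).
\]
Thus the second condition in \eqref{BC} says that $\zeta=0$ on $\pO$. The viscous
form is
\[
a(v,\phi)=\int(\nu\dv v\dv\phi+\mu\rot v\rot\phi)+\mu\int_\pO Kv\cdot\phi .
\]
By \eqref{divcurl}, $\|v\|_{H^1}^2\ls a(v,v)$ on $V$, uniformly in $\rho\ge0$.

\begin{corollary}\label{ell}
Let $\rho\in W^{1,q}$, $0\le\rho\le R$, and $h\in L^p$ with $2\le p<\infty$.
Suppose that $u\in V$ satisfies $a(u,\phi)=\int(P\dv\phi-h\cdot\phi)$ for all
$\phi\in V$. Then $u$ satisfies \eqref{BC} and, with constants depending on $R$,
\begin{gather*}
\|u\|_{W^{1,s}}\ls1+\|h\|_2\quad(s<\infty),\qquad
\|F\|_{W^{1,p}}+\|\omega\|_{W^{1,p}}\ls1+\|h\|_p,\\
\|u\|_{W^{2,p}}\ls(1+\|h\|_p)(1+\|\nabla\rho\|_q)\qquad\text{if }p\in\{2,q\}.
\end{gather*}
\end{corollary}

\begin{proof}
Taking $\phi=u$ gives $\|u\|_{H^1}\ls1+\|h\|_2$. By \eqref{green}, the pair
$(F,\zeta)$ solves \eqref{CR} with right side $h+\mu\nabla^\bot z$. Lemma
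\ref{LCR} with exponent $2$ bounds $F$ and $\zeta$ in $H^1\subset L^s$, and
\eqref{divcurl} gives the first estimate. The same lemma with exponent $p$ then
gives the second. The third follows from \eqref{divcurl}, because $d=(F+P)/\nu$
satisfies $|\nabla d|\ls|\nabla F|+(1+|F|)|\nabla\rho|$.
\end{proof}

Let $\mathcal A$ be the self-adjoint operator in $L^2$ defined by the form $a$ on
$V$ with $\rho=0$. By Corollary \ref{ell}, its domain consists of the $H^2$
fields satisfying \eqref{BC}. These fields are therefore dense in $V$.

\subsection{Local solutions and the steady state}

We call a solution on $[0,T]$ \emph{regular} if
\begin{gather*}
\rho\in C([0,T];W^{1,q}),\qquad\inf\rho>0,\\
u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\qquad
u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{gather*}
The following lemma is of a classical type, cf.\ \cite{So}, and is proved in the
Appendix.

\begin{lemma}\label{local}
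Let $\rho_0\in W^{1,q}$ with $\inf\rho_0>0$, and let $u_0\in H^2$ satisfy
\eqref{BC}. Then a regular solution exists on an interval whose length depends on
the initial data only through upper bounds for $\|\rho_0\|_{W^{1,q}}$,
$\|1/\rho_0\|_\infty$ and $\|u_0\|_{H^2}$.
\end{lemma}

Since $\Delta u=\nabla d+\nabla^\bot\omega$, the momentum equation reads
\begin{equation}\label{mom}
\rho\dot u=\nabla F+\mu\nabla^\bot\omega+\rho\nabla f .
\end{equation}
On $\pO$ we have $\omega n^\bot=-Ku$, so its weak form is
\begin{equation}\label{weak}
\int\rho\dot u\cdot\phi+a(u,\phi)=\int(P\dv\phi+\rho\nabla f\cdot\phi)
\qquad(\phi\in V).
\end{equation}
Put $A^2=a(u,u)$, so that $\|u\|_{H^1}\ls A$. The choice $\phi=u$ gives
\begin{equation}\label{eid}
\frac{d}{dt}\int\Big(\frac12\rho|u|^2+\frac{P}{\gamma-1}-\rho f\Big)+A^2=0 .
\end{equation}
As $f$ is bounded and the mass is conserved,
\begin{equation}\label{energy}
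\sup_{0\le t\le T}\int(\rho+P)+\int_0^TA^2\,dt\le C .
\end{equation}

We close the section with the coercivity of the hydrostatic equation. Write
$P_s=\rho_s^\gamma$.

\begin{lemma}\label{static}
Assume \eqref{mass}. If $0\le\rho\le R$ and $\int\rho=\int\rho_s$, then
\[
\|\rho-\rho_s\|_2\le C(\Om,\gamma,f,\rho_s,R)\,\|\nabla P-\rho\nabla f\|_{H^{-1}} .
\]
\end{lemma}

\begin{proof}
Let $\psi=P-P_s$. Since $\rho_s$ takes values in a compact subset of
$(0,\infty)$, we have $\rho-\rho_s=\kappa\psi$ with $c\le\kappa\le C$. It
suffices to prove that
\[
\|\psi\|_2\le C'\|\nabla\psi-\kappa\psi\nabla f\|_{H^{-1}}
\qquad\text{whenever }c\le\kappa\le C\text{ and }\int\kappa\psi=0 .
\]
Otherwise there are such pairs $(\kappa_j,\psi_j)$ with $\|\psi_j\|_2=1$ and
$\nabla\psi_j-\kappa_j\psi_j\nabla f\to0$ in $H^{-1}$. Both $\psi_j$ and
$\kappa_j\psi_j\nabla f$ are bounded in $L^{4/3}$, which embeds compactly in
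$H^{-1}$. By the Ne\v cas inequality
$\|\psi\|_2\ls\|\psi\|_{H^{-1}}+\|\nabla\psi\|_{H^{-1}}$ (see
\cite[Chapter IV]{BF}), a subsequence of $\psi_j$ converges in $L^2$ to some
$\psi$. We may also assume that $\kappa_j\to\kappa$ weakly-$*$ in $L^\infty$.
Then
\[
\|\psi\|_2=1,\qquad\nabla\psi=\kappa\psi\nabla f,\qquad\int\kappa\psi=0,\qquad
c\le\kappa\le C .
\]
The equation gives $\psi\in W^{1,4/3}\subset L^4$ and then $\psi\in W^{1,3}$. So
$\psi$ is continuous, and it has a zero because $\int\kappa\psi=0$. On the other
hand, $|\nabla\log(\psi^2+\varepsilon)|\le2C|\nabla f|\in L^3$. By Morrey's
inequality, the oscillation of $\log(\psi^2+\varepsilon)$ is bounded
independently of $\varepsilon>0$. Comparison with the zero of $\psi$ gives
$\psi^2\ls\varepsilon$ for every $\varepsilon>0$, a contradiction.
\end{proof}

\section{Estimates under a temporary bound of the density}\label{S3}

In this section $(\rho,u)$ is a regular solution on $[0,T]$, and $R\ge3$ is any
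number such that $\rho\le R$ on $\Om\times[0,T]$. The constants do not depend on
$R$, $T$ or $\inf\rho$. Inequalities between functions of time hold almost
everywhere.

\subsection{The supremum of the flux}

Set
\[
L=1+R^{\gamma-\beta},\qquad E_1=\frac12A^2-\int(Pd+\rho u\cdot\nabla f).
\]
Considering $\rho\le1$ and $\rho\ge1$ separately, we see that $P\ls L\nu$. Hence
\eqref{energy} gives
\[
\Big|\int Pd\Big|\le A\Big(\int\frac{P^2}{\nu}\Big)^{\frac12}\ls L^{\frac12}A,
\qquad
\Big|\int\rho u\cdot\nabla f\Big|\ls\|\rho\|_\gamma\|u\|_{H^1}\|f\|_{H^2}\ls A .
\]
We can therefore fix $C_0$ so that $Y=E_1+C_0L$ satisfies
\begin{equation}\label{Y}
\tfrac14A^2+L\le Y\ls A^2+L .
\end{equation}
In particular, $Y\ge1$ and $A+A^2\ls Y$.

Differentiating $u\cdot n=0$ along the boundary gives
$\dot u\cdot n=-(u\cdot\nabla n)\cdot u$ on $\pO$. Thus
\[
w=\dot u+b,\qquad\text{where}\quad b=\big((u\cdot\nabla n)\cdot u\big)n,
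\]
belongs to $L^2(0,T;V)$. The quantities to be estimated are
\[
B=\|\sqrt\rho\,w\|_2,\qquad D=\|w\|_{H^1},\qquad U=B^2+Y^2,\qquad
\Phi=\|F\|_\infty+\|\zeta\|_\infty .
\]
From $d=(F+P)/\nu$, $\omega=\zeta/\mu-z$, \eqref{divcurl} and
$\|\cdot\|_4^2\le\|\cdot\|_\infty\|\cdot\|_2$, we obtain
\begin{equation}\label{L4}
\|d\|_\infty\ls\Phi+L,\qquad
\|u\|_{W^{1,4}}^2\ls\|d\|_4^2+\|\zeta\|_4^2+A^2\ls(\Phi+Y)A .
\end{equation}

\begin{proposition}
We have
\begin{equation}\label{flux}
\Phi\ls(R\log R)^{\frac12}B+R^{-\beta}D^{\frac12}Y^{\frac14}+RY+R^{\beta-1}A^2,
\end{equation}
and in particular
\begin{equation}\label{crude}
\Phi\ls R^\beta(B+Y)+D^{\frac12}Y^{\frac14}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mom}, the pair $(F,\zeta)$ solves \eqref{CR} with $h=\rho w+g$, where
$g=\rho(-b-\nabla f)+\mu\nabla^\bot z$. By \eqref{energy}, \eqref{Y} and
\eqref{L4},
\begin{gather*}
\|g\|_4\ls RY+(\Phi Y)^{\frac12},\qquad
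\|F\|_1\ls\|\nu\|_1^{\frac12}A+1\ls R^{\beta-1}A^2+1,\\
\|F\|_2+\|\zeta\|_2\ls R^{\frac\beta2}A+R^{\frac\gamma2}\ls R^{\frac\beta2}Y^{\frac12}.
\end{gather*}
Apply Lemma \ref{key} with $\Lambda=R^{4\beta}$, and absorb $(\Phi Y)^{1/2}$ by
Young's inequality.
\end{proof}

\subsection{Two energy estimates}

\begin{proposition}
We have
\begin{equation}\label{H1}
Y'+\tfrac12B^2\le C(\Phi+RY)A^2 .
\end{equation}
\end{proposition}

\begin{proof}
Multiplying \eqref{mom} by $\dot u$ gives
\[
\int\rho|\dot u|^2+\int(F\dv\dot u+\mu\omega\rot\dot u)+\mu\int_\pO Ku\cdot\dot u
-\int\rho\dot u\cdot\nabla f=-\int_\pO F\,(u\cdot\nabla n)\cdot u .
\]
The right side is $O(\Phi A^2)$. On the left we use
\begin{equation}\label{comm}
\dv\dot u=\dot d+\partial_iu_j\partial_ju_i,\qquad\rot\dot u=\dot\omega+\omega d,
\qquad\dot\nu=-\beta\lambda d,\qquad\dot P=-\gamma Pd,
\end{equation}
and the identity $u\cdot(u\cdot\nabla u)=\frac13n^\bot\cdot\nabla(u\cdot n^\bot)^3$
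on $\pO$. They give
\begin{align*}
\int F\dv\dot u&=\Big(\int\frac{\nu d^2}2-Pd\Big)'
+\int\Big(F\partial_iu_j\partial_ju_i-\frac{\nu-\beta\lambda}2d^3-(\gamma-1)Pd^2\Big),\\
\int\omega\rot\dot u&=\Big(\int\frac{\omega^2}2\Big)'+\frac12\int\omega^2d,\\
\int_\pO Ku\cdot\dot u&=\Big(\int_\pO\frac{K|u|^2}2\Big)'
-\frac13\int_\pO(n^\bot\cdot\nabla K)(u\cdot n^\bot)^3,\\
\int\rho\dot u\cdot\nabla f&=\Big(\int\rho u\cdot\nabla f\Big)'
-\int\rho u_iu_j\partial_{ij}f .
\end{align*}
The time derivatives combine to $E_1'=Y'$. The other terms are bounded by
\[
C(\Phi+\|d\|_\infty+L+A+R)A^2\ls(\Phi+RY)A^2 .
\]
Finally, $B^2\le2\int\rho|\dot u|^2+CRA^4$ and $A^2\ls Y$.
\end{proof}

In the next estimate the precise powers of $R$ are immaterial.

\begin{proposition}
The function $B^2$ is absolutely continuous, and
\begin{align}
(B^2)'+cD^2&\le CR^{2\beta}(\Phi^2+U)A^2,\label{H2}\\
U'+cD^2&\le CR^{4\beta}A^2U.\label{HU}
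\end{align}
\end{proposition}

\begin{proof}
For a time-independent $\phi\in V$ with $\|\phi\|_{H^1}=1$, put
\[
\mathcal T[h]=\Big(\int h\cdot\phi\Big)'-\int h\cdot(u\cdot\nabla\phi).
\]
We claim that
\begin{equation}\label{claim}
\big|\mathcal T[\rho w]+a(w,\phi)\big|\ls R^\beta(\Phi+B+Y)A .
\end{equation}
By density we may assume $\phi\in H^2$. By \eqref{mom},
$\rho w=\rho(b+\nabla f)+h$ with $h=\nabla F+\mu\nabla^\bot\omega$. The
continuity equation and $|\dot b|\ls|u||w|+|u|^3$ give
\[
\big|\mathcal T[\rho(b+\nabla f)]\big|
=\Big|\int\rho(\dot b+u\cdot\nabla\nabla f)\cdot\phi\Big|\ls R(B+Y)A .
\]
Next we differentiate
$\int h\cdot\phi=-\int(F\dv\phi+\mu\omega\rot\phi)-\mu\int_\pO Ku\cdot\phi$ in
time, noting that $F_t,\omega_t\in L^2(0,T;L^2)$. With
$Q(s,\psi)=\int\nabla s\cdot(u\dv\psi-u\cdot\nabla\psi)$, the result is
\begin{equation}\label{Th}
\begin{split}
\mathcal T[h]={}&-\int(\dot F\dv\phi+\mu\dot\omega\rot\phi)
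-\mu\int_\pO K\dot u\cdot\phi\\
&+Q(F,\phi)-Q(\zeta,\phi^\bot)+\mu Q(z,\phi^\bot)
+\mu\int_\pO K(u\cdot\nabla u)\cdot\phi .
\end{split}
\end{equation}

The first line equals $-a(w,\phi)$ up to an error allowed by \eqref{claim}.
Indeed, $\dot u\cdot\phi=w\cdot\phi$ on $\pO$, and \eqref{comm} gives
\begin{align*}
\dot F-\nu\dv w&=-\nu(\dv b+\partial_iu_j\partial_ju_i)-\beta\lambda d^2+\gamma Pd,\\
\dot\omega-\rot w&=-\rot b-\omega d .
\end{align*}
By \eqref{L4}, both have $L^2$ norm at most
$CR^\beta(\|u\|_{W^{1,4}}^2+LA)\ls R^\beta(\Phi+Y)A$.

For the second line, integration by parts gives
\[
Q(s,\psi)=\int s\,(\partial_iu_j\partial_j\psi_i-d\dv\psi)
-\int_\pO s\,n\cdot(u\cdot\nabla\psi).
\]
On $\pO$ we have $\zeta=0$ and
$n\cdot(u\cdot\nabla\phi)=-\phi\cdot(u\cdot\nabla n)$. Therefore
\[
|Q(F,\phi)|+|Q(\zeta,\phi^\bot)|\ls\Phi A .
\]
Moreover $Ku=zn^\bot$ on $\pO$, so \eqref{green} gives
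\[
\int_\pO K(u\cdot\nabla u)\cdot\phi=\int\nabla^\bot(z\phi_j)\cdot\nabla u_j .
\]
By H\"older's inequality, this integral and $Q(z,\phi^\bot)$ are bounded by
$C\|u\|_{W^{1,4}}^2\ls(\Phi+Y)A$. This proves \eqref{claim}.

For a regular solution, \eqref{claim} shows that $(\rho w)_t\in L^2(0,T;V')$.
Multiplication by $\rho^{\pm1/2}$ is bounded on $V$, and
$\rho_t\in L^\infty(0,T;L^q)$. Hence
$\sqrt\rho\,w\in L^2(0,T;V)\cap H^1(0,T;V')$. By the Lions-Magenes lemma
\cite{LM}, $B^2$ is absolutely continuous and
\[
\tfrac12(B^2)'=\langle(\rho w)_t,w\rangle-\tfrac12\int\rho_t|w|^2
=\langle(\rho w)_t,w\rangle-\int\rho w\cdot(u\cdot\nabla w).
\]
Evaluating the functional in \eqref{claim} at $w(t)$, we obtain
\[
\tfrac12(B^2)'+a(w,w)\le CR^\beta(\Phi+B+Y)AD .
\]
Since $D^2\ls a(w,w)$, this gives \eqref{H2}.

By \eqref{H1}, $(Y^2)'$ is also bounded above by the right side of \eqref{H2}.
Inserting \eqref{crude}, we get
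\[
U'+cD^2\le CR^{4\beta}A^2U+CR^{2\beta}A^2DY^{\frac12}.
\]
Young's inequality and $A^4Y\ls A^2U$ yield \eqref{HU}.
\end{proof}

\section{Proof of Theorem \ref{T}}\label{S4}

We prove \eqref{bound} and \eqref{decay} for regular solutions in Subsections
\ref{S41} and \ref{S42}, with constants independent of $T$ and $\inf\rho$.
General data are reached by approximation in Subsection \ref{S43}.

\subsection{Uniform upper bound of density}\label{S41}

The next proposition is the precise form of \eqref{goal}. Its proof uses only the
scalar inequalities of Section \ref{S3} and $\int_0^TA^2\le C$.

\begin{proposition}\label{Pmain}
Let $\rho\le R$ as in Section \ref{S3}, and put $N=R\log R+R^{\beta-1}$. Then
\begin{equation}\label{intflux}
\int_s^t\Phi\ls N+(t-s)LR\log R\qquad(0\le s\le t\le T).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The initial layer.} This step is needed because $\|u_0\|_{H^1}$
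does not control $B(0)$. For $t\le1$ let $X=Y+tU/4$. By \eqref{H1} and
\eqref{HU},
\[
X'+c(B^2+tD^2)\le C\Phi Y+CR^{4\beta}X^2 .
\]
By \eqref{crude} and Young's inequality,
$\Phi Y\le\varepsilon(B^2+tD^2)+C_\varepsilon R^{2\beta}t^{-1/3}Y^2$. Hence
\[
X'+c(B^2+tD^2+\Phi Y)\le CR^{4\beta}t^{-\frac13}X^2,\qquad X(0)\ls L .
\]
Let $\tau=c_0(R^{4\beta}L)^{-3/2}$ with $c_0\in(0,1)$ a small constant.
Integrating the inequality for $1/X$ shows that $X\ls L$ up to time
$\min\{\tau,T\}$. Integrating the inequality for $X$ then gives
\begin{equation}\label{layer}
X(t)+\int_0^t(B^2+sD^2+\Phi Y)\,ds\ls L\qquad(t\le\min\{\tau,T\}).
\end{equation}
Since $Y\ge L$, this interval contributes at most $C$ to \eqref{intflux}. We may
now assume $T>\tau$. Then $U(\tau)\ls L/\tau$, so that
$\log Y(\tau)\le\log U(\tau)\ls\log R$.

\emph{Step 2. The second energy estimate.} Put $\eta=R^{-4\beta}D^2/U$. Dividing
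\eqref{HU} by $U\ge1$ and integrating, we find $\int_\tau^T\eta\le C$. Moreover,
\[
R^{-\beta}D^{\frac12}Y^{\frac14}\le\eta^{\frac14}U^{\frac38}\le\eta+U^{\frac12}
\le\eta+B+Y .
\]
Thus \eqref{flux} becomes
\begin{equation}\label{flux2}
\Phi\ls(R\log R)^{\frac12}B+RY+R^{\beta-1}A^2+\eta .
\end{equation}

\emph{Step 3. The first energy estimate.} Insert \eqref{flux2} into \eqref{H1}
and divide by $Y$. Since $A^2\ls Y$, Young's inequality gives
\[
(\log Y)'+\frac{B^2}{4Y}\le C(NA^2+\eta),\qquad\text{whence}\qquad
\int_\tau^T\frac{B^2}Y\ls N .
\]
Finally, \eqref{flux2} and \eqref{Y} give
$\Phi\ls B^2/Y+NA^2+\eta+LR\log R$. Integration proves \eqref{intflux}.
\end{proof}

\begin{proof}[Proof of \eqref{bound} for regular solutions]
Let $R$ be the maximum of $\rho$ on $\overline\Om\times[0,T]$. We may assume
$R\ge3+2\|\rho_0\|_\infty$. The velocity is tangent to $\pO$ and lies in
$L^2(0,T;C^1(\overline\Om))$, so its flow preserves $\overline\Om$. Take a
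particle path on which $\rho=R$ at time $t$, and let $s<t$ be the last earlier
time at which $\rho=R/2$ on this path. Integrating \eqref{theta} over $[s,t]$ and
using \eqref{intflux}, we obtain
\[
R^\beta+R^\gamma(t-s)\ls R\log R+R^{\beta-1}+(t-s)\big(R+R^{\gamma+1-\beta}\big)\log R .
\]
Since $\beta>1$ and $\gamma>1$, this is impossible for large $R$, whatever the
value of $t-s$. Hence $R\le C$.
\end{proof}

From now on $R\ge3$ is a fixed constant bounding the density, so $L$, $N$ and
$\tau$ are constants too. We use \eqref{layer} on $[0,\tau]$. On $[\tau,T]$ we
use Gronwall's inequality in \eqref{HU}, and then Step 3. With
$\sigma=\min\{1,t\}$, this gives
\begin{equation}\label{unif}
\sup_{0\le t\le T}(Y+\sigma B^2)+\int_0^T(B^2+\sigma D^2)\,dt\le C .
\end{equation}
By \eqref{weak}, Corollary \ref{ell} applies with
\begin{equation}\label{h}
h=\rho(w-b-\nabla f),\qquad\|h\|_2\ls1+B,\qquad\|h\|_q\ls1+\|\rho w\|_q .
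\end{equation}

\subsection{Exponential decay}\label{S42}

\begin{proof}[Proof of \eqref{decay} for regular solutions]
Assume \eqref{mass}. Lemma \ref{static}, \eqref{weak} with $\phi\in H_0^1$, and
$\|b\|_2\ls A^2\ls A$ give
\begin{equation}\label{coer}
\|\rho-\rho_s\|_2\ls A+\|\rho\dot u\|_2\ls A+B .
\end{equation}
By \eqref{steady}, the relative energy
\[
E=\int\Big(\frac12\rho|u|^2
+\frac{P-P_s-\gamma\rho_s^{\gamma-1}(\rho-\rho_s)}{\gamma-1}\Big)
\]
differs from the energy in \eqref{eid} by a constant. Thus $E'=-A^2$. Since
$\rho$ is bounded and $\rho_s$ is bounded above and away from zero,
\[
\|\rho-\rho_s\|_2^2\ls E\ls A^2+\|\rho-\rho_s\|_2^2 .
\]
Moreover $\int(P_sd+\rho_su\cdot\nabla f)=0$, and therefore
\[
\big|E_1-\tfrac12A^2\big|\le CA\|\rho-\rho_s\|_2\le\tfrac14A^2+CE .
\]

For $t\ge1$, \eqref{unif} and \eqref{crude} give $U\le C$ and $\Phi^2\ls1+D$.
The right sides of \eqref{H1} and \eqref{H2} are then at most $C(1+D)A^2$. Adding
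the two inequalities and absorbing $D$, we get
\[
(E_1+B^2)'+\tfrac12B^2\le CA^2 .
\]
For a large constant $M$, the function $W=ME+E_1+B^2$ thus satisfies
\[
W'\le-\tfrac12(A^2+B^2),\qquad A^2+\|\rho-\rho_s\|_2^2\ls W\ls A^2+B^2,
\]
where the last inequality uses \eqref{coer}. Hence $W(t)\le Ce^{-ct}$ for
$t\ge1$, which is \eqref{decay} for $p\le2$. For $p>2$ we interpolate with
\eqref{bound} and with the estimate $\|\nabla u\|_{2p}\ls1+B\le C$ of Corollary
\ref{ell}.
\end{proof}

\subsection{Global existence and uniqueness}\label{S43}

Once the density is bounded, the remaining steps follow the usual pattern, cf.\
\cite{HL,FLL}. Here the constants may also depend on $T$, $q$ and
$\|\rho_0\|_{W^{1,q}}$. They remain bounded for bounded $T$, and do not depend on
$\inf\rho_0$ or $\|u_0\|_{H^2}$.

\emph{Step 1. Regular solutions are bounded in the class \eqref{class}.} Put
$S=1+\|\rho w\|_q$ and fix $\vartheta\in\big(\frac2{q+1},\frac2q\big)$.
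Interpolation between $L^2$ and a large finite exponent gives
\[
\|\rho w\|_q\ls B^\vartheta D^{1-\vartheta}\le t^{-\frac{1-\vartheta}2}(B+\sqrt t\,D).
\]
By \eqref{unif} and H\"older's inequality,
\[
\int_0^T\big(S^{1+\frac1q}+tS^2\big)\,dt\le C .
\]
Let $y=e+\|\nabla\rho\|_q$. By Corollary \ref{ell} and \eqref{h},
\[
\|d\|_\infty+\|\omega\|_\infty\ls S,\qquad\|u\|_{W^{2,q}}\ls Sy,\qquad
\|u\|_{H^2}\ls(1+B)y .
\]
The differentiated continuity equation and \eqref{BKM} now give
\[
y'\ls\|\nabla u\|_\infty y+\|\nabla d\|_q\ls S^{1+\frac1q}\,y\log y .
\]
Hence $y\le C$, and the bounds for $\rho$, $u$ and $\sqrt t\,u$ in \eqref{class}
follow. The other bounds follow from $\rho_t=-\dv(\rho u)$ and
$u_t=w-b-u\cdot\nabla u$, which give
\[
\|\rho_t\|_2\le C,\qquad\|\sqrt\rho\,u_t\|_2+\|(\rho u)_t\|_2\ls1+B,\qquad
\|u_t\|_{H^1}\ls D+(1+B)^2 .
\]
Also $\rho\ge c\inf\rho_0$, because $\int_0^T\|d\|_\infty\le C$. Thus none of the
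three quantities in Lemma \ref{local} can blow up in finite time, and regular
solutions extend to all $t\ge0$.

\emph{Step 2. General data.} If $\rho_0\equiv0$, then $(0,0)$ is a solution.
Otherwise let
\[
\rho_0^j=\Big(1-\frac1j\Big)\rho_0+\frac1{j|\Om|}\int\rho_0,
\]
and choose $u_0^j\in H^2$ satisfying \eqref{BC} with $u_0^j\to u_0$ in $H^1$. The
densities $\rho_0^j$ are positive and have the same mass, hence the same steady
state. The corresponding global regular solutions satisfy \eqref{bound}, the
bounds of Step 1 and, under \eqref{mass}, also \eqref{decay}, uniformly in $j$.

By the Aubin-Lions lemma, along a subsequence and for all $0<\delta<T$ and
$p<\infty$,
\[
\rho^j\to\rho\ \text{ in }C(\overline\Om\times[0,T]),\qquad
u^j\to u\ \text{ in }C([\delta,T];W^{1,p}),
\]
and $\rho^ju^j\rightharpoonup\rho u$ in $H^1(0,T;L^2)$. The limit solves
\eqref{NS}--\eqref{BC} and inherits all these bounds. Finally,
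$\rho\in C([0,T];W^{1,q})$, since $\rho$ solves the linear continuity equation
with a tangent velocity in $L^1(0,T;W^{2,q})$.

\emph{Step 3. Uniqueness.} Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be strong
solutions with the same data; the constants may now depend on both. Put
$r=\rho-\tilde\rho$ and $v=u-\tilde u$. The $L^2$ estimate for
$r_t+\dv(ru)=-\dv(\tilde\rho v)$ gives
\[
\|r(t)\|_2^2\ls\Big(\int_0^t\|v\|_{H^1}\Big)^2\le t\int_0^t\|v\|_{H^1}^2 .
\]
Subtract the two equations \eqref{weak} and take $\phi=v$. With
$m=1+\|\tilde u_t\|_{H^1}+\|\nabla\tilde u\|_\infty$, we get
\begin{align*}
\tfrac12\big(\|\sqrt\rho\,v\|_2^2\big)'+a(v,v)
={}&\int\big(r(\nabla f-\tilde u_t-\tilde u\cdot\nabla\tilde u)
-\rho v\cdot\nabla\tilde u\big)\cdot v\\
&+\int\big(P-\tilde P-(\nu-\tilde\nu)\dv\tilde u\big)\dv v\\
\ls{}&\|\nabla\tilde u\|_\infty\|\sqrt\rho\,v\|_2^2+m\|r\|_2\|v\|_{H^1}.
\end{align*}
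Thus $Z=\|\sqrt\rho\,v\|_2^2+c\int_0^t\|v\|_{H^1}^2$ satisfies
$Z'\ls(\|\nabla\tilde u\|_\infty+tm^2)Z$. The coefficient is integrable by
\eqref{class}. As $t\to0$, the field $v$ is bounded in $H^1$ and
$\rho v=\rho u-\tilde\rho\tilde u-r\tilde u\to0$ in $L^2$, so $Z(0+)=0$.
Gronwall's inequality gives $v=0$, and then $r=0$. Theorem \ref{T} is proved.
\hfill$\Box$

\section{Appendix: Local existence}

\begin{proof}[Proof of Lemma \ref{local}]
The constants here depend on the three bounds in the lemma, but not on the number
$M$ below. Let $\mathcal K$ be the set of $v\in H^1(0,T;V)$ such that
\[
v(0)=u_0,\qquad\int_0^T\big(\|v\|_{W^{2,q}}^2+\|v_t\|_{H^1}^2\big)\,dt\le M .
\]
It is convex and compact in $L^2(0,T;H^1)$. For large $M$ and $T\le1$ it contains
$e^{-t\mathcal A}u_0$, by Corollary \ref{ell}. For $v\in\mathcal K$ put
$m=1+\|v\|_{W^{2,q}}+\|v_t\|_{H^1}$. By H\"older's inequality we can choose
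$T=T(M)$ so small that
\[
\int_0^T\big(m^{\frac32}+m^{2-\frac2q}\big)\,dt\le1\qquad(v\in\mathcal K).
\]
Then $\|v\|_{H^1}\le C$, and $\|v\cdot\nabla v\|_p\ls m^{1-1/p}$ for
$2\le p<\infty$. The solution $\rho\in C([0,T];W^{1,q})$ of
$\rho_t+\dv(\rho v)=0$, $\rho(0)=\rho_0$, satisfies
\begin{equation}\label{rhob}
\|\rho\|_{W^{1,q}}+\|1/\rho\|_\infty+\|\rho_t\|_2\le C .
\end{equation}
With this density, consider the linear problem
\begin{equation}\label{lin}
\int\rho(u_t+v\cdot\nabla v-\nabla f)\cdot\phi+a(u,\phi)=\int P\dv\phi
\quad(\phi\in V),\qquad u(0)=u_0 .
\end{equation}
The energy estimate shows that it has at most one solution in $H^1(0,T;V)$.

To construct and estimate this solution, we first mollify $\rho$ in time, which
preserves \eqref{rhob}. The source in \eqref{lin} lies in $H^1(0,T;V')$. Since
$u_0\in H^2$ satisfies \eqref{BC}, the equation at $t=0$ defines $u_t(0)$ with
$\|u_t(0)\|_2\le C$. The linear theory of time-dependent coercive forms
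\cite{LM,W} then gives a solution with $u_t\in L^2(0,T;V)\cap H^1(0,T;V')$. By
Corollary \ref{ell},
\begin{equation}\label{linell}
\|\dv u\|_\infty\ls\|u_t\|_4+m^{\frac34},\qquad
\|u\|_{W^{2,q}}\ls\|u_t\|_{H^1}+m^{1-\frac1q}.
\end{equation}
Differentiate \eqref{lin} in time and take $\phi=u_t$. Using \eqref{rhob} and
$\|(\rho(v\cdot\nabla v-\nabla f))_t\|_{4/3}\ls m$, we get
\[
\big(\|\sqrt\rho\,u_t\|_2^2\big)'+c\|u_t\|_{H^1}^2
\ls\|u_t\|_4^2+m\|u_t\|_4+(1+\|\dv u\|_\infty)\|u_t\|_{H^1}.
\]
By \eqref{linell} and $\|u_t\|_4^2\ls\|u_t\|_2\|u_t\|_{H^1}$, the right side is
at most
$\varepsilon\|u_t\|_{H^1}^2+C_\varepsilon m^{3/2}(1+\|u_t\|_2^2)$. Gronwall's
inequality and \eqref{linell} yield
\[
\sup_{0\le t\le T}\|u_t\|_2^2
+\int_0^T\big(\|u\|_{W^{2,q}}^2+\|u_t\|_{H^1}^2\big)\,dt\le C_1 .
\]
This bound is independent of the mollification, which we remove by taking a weak
limit.

Fix $M\ge C_1$. Then $v\mapsto u$ maps $\mathcal K$ into itself. The map is
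continuous: if $v_j\to v$ in $\mathcal K$, the densities converge uniformly by
\eqref{rhob} and uniqueness for the continuity equation, and every limit point of
the corresponding $u_j$ solves \eqref{lin}. Schauder's theorem gives a fixed
point. For this fixed point, Corollary \ref{ell} gives \eqref{BC} and
\[
\|u\|_{H^2}\ls1+\|u\cdot\nabla u\|_2\ls1+\|u\|_{H^2}^{1/2}.
\]
Hence $u\in L^\infty(0,T;H^2)$, and $(\rho,u)$ is a regular solution.
\end{proof}

\end{document}
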